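\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\renewcommand{\labelenumi}{(\alph{enumi})}
\renewcommand{\labelenumii}{(\roman{enumii})}

\newcommand{\p}{\textnormal{\textsf{P}}}
\newcommand{\E}{\textnormal{\textsf{E}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\lp}[1]{\mathcal{L}(#1)}
\newcommand{\fim}{\varphi_{\ell}}
\newcommand{\eps}{\varepsilon}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}

\title{A short proof of the classification of\\ cookie branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
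In a cookie branching random walk on~$\Z$, each non-negative site holds a cookie
until it is first visited, and the particles which find a cookie branch and move
according to different laws than the others. Bartsch, Kochler, Kochler, M\"uller
and Popov determined when this process is strongly recurrent, weakly recurrent or
transient. We give a short proof of their complete classification. The two long
parts of the original argument are replaced by a single first moment inequality.
The proof requires only finite variance instead of bounded offspring numbers,
which confirms a conjecture of those authors.
\end{abstract}

\section{Introduction and results}

The \emph{excited} or \emph{cookie random walk} of Benjamini and Wilson~\cite{BW}
eats a cookie whenever it arrives at a new site, and the cookie biases its next
step. On the integers this walk and its variants are well understood, see for
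instance \cite{BS,KZ,Z}. Bartsch, Kochler, Kochler, M\"uller and Popov~\cite{BKKMP}
replaced the walker by a branching population which shares one supply of cookies.
They called the resulting process \emph{cookie branching random walk} (CBRW) and
decided, for all values of the parameters, whether it visits the origin infinitely
often. The purpose of this note is to give a much shorter proof of their result.
We know of no earlier proof other than the original one.

We begin with the definition of the model. Let $\mu_c$ and $\mu_0$ be offspring
distributions on $\N=\{1,2,\dots\}$ with means $m_c$ and $m_0$, let
$p_c,p_0\in(0,1)$, and put $q_c:=1-p_c$ and $q_0:=1-p_0$. At time~$0$ there is one
particle at the origin and one cookie at each site $x\ge0$. A time step consists
of the following.
\begin{itemize}
\item[(1)] Each particle at a site with a cookie is replaced by a
$\mu_c$-distributed number of children. Each child steps to the right with
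probability $p_c$ and to the left with probability $q_c$.
\item[(2)] The other particles do the same with $\mu_0,p_0,q_0$. All choices in
(1) and (2) are independent.
\item[(3)] Every cookie which was used in (1) disappears.
\end{itemize}
We assume that
\begin{equation}\label{assm}
\sum_{k\ge1}k^2\big(\mu_c(k)+\mu_0(k)\big)<\infty .
\end{equation}
In \cite{BKKMP} both distributions have bounded support, and it is conjectured
there that \eqref{assm} is enough.

We keep the notation of \cite{BKKMP}. The set of particles alive at time $n$
is~$Z_n$, the position of a particle $\nu$ is~$X_\nu$, and the position of the
leftmost cookie at time $n$ is~$l(n)$. No particle of $Z_n$ lies to the right of
$l(n)$, so the particles which use a cookie at time $n$ are those in
\[
\lp{n}:=\{\nu\in Z_n:\ X_\nu=l(n)\}.
\]
The sequence $(\lp{n})_{n\ge0}$ is the \emph{leading process} (LP). We have
$l(n+1)=l(n)+1$ if $\lp{n}\ne\emptyset$, and $l(n+1)=l(n)$ otherwise. Thus no other
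particle can catch up with the LP while it is non-empty, and until it becomes
empty it is a Galton-Watson process (GWP) with mean $p_cm_c$.

\begin{defi}
The CBRW is \emph{strongly recurrent}, \emph{weakly recurrent} or \emph{transient}
if the probability that infinitely many particles visit the origin is equal to~$1$,
lies in $(0,1)$ or is equal to~$0$, respectively. It is \emph{transient to the
right} if $\min_{\nu\in Z_n}X_\nu\to\infty$ a.s., and \emph{transient to the left}
if $\max_{\nu\in Z_n}X_\nu\to-\infty$ a.s.
\end{defi}

The same terms apply to the \emph{BRW without cookies}, the ordinary branching
random walk in which all particles use $\mu_0,p_0,q_0$. Its behaviour is classical.

\begin{prop}\label{classical}
If $p_0\neq\frac12$ and $2m_0\sqrt{p_0q_0}\le1$, then the BRW without cookies is
transient, to the right for $p_0>\frac12$ and to the left for $p_0<\frac12$. In
all other cases it a.s.\ visits every site infinitely often.
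\end{prop}

For $m_0=1$ this is a statement about a single random walk, and for $m_0>1$ see
\cite[Section~4, Example~3]{GM}. (The direction of transience follows because every
site is visited only finitely often, while the line of first children of any
particle is a random walk with drift $2p_0-1$.) In the transient case let
\[
\fim:=\frac{1-\sqrt{1-4p_0q_0m_0^2}}{2p_0m_0}.
\]
The classification consists of the next three theorems. For bounded offspring
numbers they are Theorems 1.3--1.5 of \cite{BKKMP}; we use the numbering of the
arXiv version throughout.

\begin{thm}\label{thm1}
Let the BRW without cookies be transient to the right.
\begin{enumerate}
\item For $p_cm_c>1$, the CBRW is
\begin{enumerate}
\item strongly recurrent if $p_cm_c\fim\ge1$,
\item transient to the right if $p_cm_c\fim<1$.
\end{enumerate}
\item For $p_cm_c\le1$, the CBRW is transient to the right.
\end{enumerate}
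\end{thm}

\begin{thm}\label{thm2}
If the BRW without cookies is strongly recurrent, then so is the CBRW.
\end{thm}

\begin{thm}\label{thm3}
Let the BRW without cookies be transient to the left.
\begin{enumerate}
\item For $p_cm_c>1$, the CBRW is weakly recurrent.
\item For $p_cm_c\le1$, the CBRW is transient to the left.
\end{enumerate}
\end{thm}

The difficulty lies in the case $p_cm_c\le1$, where the LP always dies out but can
be restarted by a large number of particles arriving from behind. This case takes
up most of \cite{BKKMP}. There, Theorem~\ref{thm1}(b) is obtained from large
deviation bounds at all occupied sites, a recursion along space-time diagonals for
the size of the LP, and a proof that $l(n)/n\to1$ when $p_0m_0>1$.
Theorem~\ref{thm3}(b) is obtained by a different method, with separate drift
estimates for a subcritical and a critical LP. We derive both statements from one
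inequality, Proposition~\ref{drift}. It concerns the usual exponential
supermartingale of the BRW without cookies, multiplied by a factor $s<1$ for every
cookie eaten. Its only other input is a calculation with generating functions,
Lemma~\ref{gw}.

Several ideas are taken from earlier work. The observation that a large LP is
harmless because it lives long is from \cite{BKKMP}, and so is the idea of
estimating a drift up to the extinction of the LP. The closest precursor of
Lemma~\ref{gw} and Proposition~\ref{drift} is Lemma~3.8 of that paper. Our proofs
of Theorem~\ref{thm1}(a), Theorem~\ref{thm2} and Theorem~\ref{thm3}(a) keep the
outline of the original ones, and are shortened by a common criterion,
Lemma~\ref{series}. Exponential martingales for branching random walks go back to
\cite{Ki,Bi}; for the use of such sums as Lyapunov functions see \cite{MV,CMP,GM}.

\section{Preliminaries}

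We first consider the BRW without cookies and denote its positions by $Y_\nu$. For
$\theta>0$ let $\psi(\theta):=m_0(p_0\theta+q_0/\theta)$. For a particle at~$x$, the
sum of $\theta^{Y_\nu}$ over its children has mean $\psi(\theta)\theta^x$. Hence,
with $|\nu|$ the generation of $\nu$,
\begin{equation}\label{super}
\lambda^{-n}\sum_{|\nu|=n}\theta^{Y_\nu}\quad\text{is a supermartingale for every }
\lambda\ge\psi(\theta).
\end{equation}
By the maximal inequality for non-negative supermartingales,
\begin{equation}\label{hit}
\p(\text{the BRW without cookies started at $x$ visits $y$})\le\theta^{x-y}
\qquad\text{if }\psi(\theta)\le1 .
\end{equation}
Put $\theta_*:=\sqrt{q_0/p_0}$. In the transient case we have, for all real $t$,
\begin{equation}\label{cosh}
\psi(\theta_*e^t)=2m_0\sqrt{p_0q_0}\,\cosh t\le e^{t^2/2}.
\end{equation}
Moreover, $\fim$ is then the smaller root of $\psi(\theta)=1$, and therefore
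$\fim\le\theta_*$. The next lemma shows that \eqref{hit} is sharp for
$\theta=\fim$ (compare \cite[Lemma~2.7]{BKKMP}).

\begin{lem}\label{lower}
Let the BRW without cookies be transient to the right, and let $u(x)$ be the
probability that it visits $0$ when started at $x$. Then
$\inf_{x\ge0}\fim^{-x}u(x)>0$.
\end{lem}

\begin{proof}
Write $\varphi:=\fim\le\theta_*<1$ and $v(x):=\varphi^{-x}u(x)$. By \eqref{hit},
$0<v\le1$. For $x\ge1$ let $\delta(x):=v(x-1)-v(x)$ and
$\bar u(x):=p_0u(x+1)+q_0u(x-1)$. Conditioning on the first step gives
$u(x)=\sum_k\mu_0(k)\big(1-(1-\bar u(x))^k\big)$, so that
\[
0\le m_0\bar u(x)-u(x)\le C\bar u(x)^2,\qquad
C:=\sum_k\tbinom k2\mu_0(k)<\infty .
\]
Let $\rho:=p_0m_0\varphi\in(0,\frac12]$. Since $\psi(\varphi)=1$, we have
$m_0\bar u(x)=\varphi^x\big(\rho v(x+1)+(1-\rho)v(x-1)\big)$, and the last display
becomes
\begin{equation}\label{diff}
0\le(1-\rho)\delta(x)-\rho\,\delta(x+1)\le C\varphi^{-x}\bar u(x)^2 .
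\end{equation}
If $\delta(x)<0$ for some $x$, the first inequality gives
$\delta(x)\ge\delta(x+1)\ge\cdots$, which is impossible as $v$ is bounded. So $v$ is
non-increasing, $\delta(x)\to0$, and $\bar u(x)\le\varphi^xv(x-1)$. As
$\rho\le\frac12$ and $v\le 1$, the second inequality in \eqref{diff} now yields
$\delta(x)-\delta(x+1)\le2C\varphi^xv(x-1)$. Summing from $x$ to infinity, we get
$\delta(x)\le C'\varphi^xv(x-1)$ with $C':=2C/(1-\varphi)$, that is,
\[
v(x)\ge(1-C'\varphi^x)\,v(x-1).
\]
Since $v>0$ and $\sum_x\varphi^x<\infty$, this implies $\inf v>0$.
\end{proof}

We now turn to the LP. Let $(\F_n)$ be the natural filtration of the CBRW. Put
$\sigma_0:=0$ and
\[
\tau_j:=\inf\{n>\sigma_j:\ \lp{n}=\emptyset\},\qquad
\sigma_{j+1}:=\inf\{n>\tau_j:\ \lp{n}\ne\emptyset\},
\]
where $\inf\emptyset:=\infty$. We call the time interval $[\sigma_j,\tau_j)$ the
$j$-th \emph{run}. A run started by $k$ particles is described by the following
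process, whose law we denote by $\p_k$. Let $N_0:=k$. The $N_i$ particles of
generation~$i$ reproduce according to rule~(1). Of their children, $N_{i+1}$ step
to the right and form the next generation, and $B_i$ step to the left and leave
the LP. The length of the run is $T:=\inf\{i:N_i=0\}$.

We use two standard facts on the GWP $(N_i)$, see \cite[Sections I.5 and I.6]{AN}.
If $p_cm_c\le1$, then $T<\infty$ a.s. If $p_cm_c>1$, then $\p_1(T=\infty)>0$, and
under \eqref{assm} the ratio $N_i/(p_cm_c)^i$ has a limit in $(0,\infty)$ a.s.\ on
$\{T=\infty\}$.

In the following lemma, each particle which leaves the LP is discounted by a
factor $s$ for every remaining step of the run.

\begin{lem}\label{gw}
Let $p_cm_c\le1$ and $s\in(0,1)$. Then
\[
h(k):=\E_k\Big[\sum_{i=0}^{T-1}B_i\,s^{T-i}\Big]
\]
is finite for all $k\in\N$, and $h(k)/k\to0$ as $k\to\infty$.
\end{lem}

\begin{proof}
Let $f(r):=\sum_k\mu_c(k)(q_c+p_cr)^k$ be the offspring generating function of
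$(N_i)$, let $f_n$ be its $n$-th iterate, and let $r_n:=f_n(0)=\p_1(T\le n)$. Note
that $f(0)>0$, $f'(0)>0$, $r_n<1$ and $r_n\to1$.

Fix $i\ge0$ and $t\ge1$, condition on $N_i$, and single out a particle of
generation~$i$. On $\{T=i+t\}$, the families of the other $N_i-1$ particles die out
within $t$ steps. The latter event has probability $r_t^{N_i-1}$ and is independent
of the children of the chosen particle. We sum over the choice of the particle and
use that $N_i$ has generating function $(f_i)^k$ to obtain
\[
\E_k\big[B_i\mathbf 1_{\{T=i+t\}}\big]\le q_cm_c\,\E_k\big[N_i\,r_t^{N_i-1}\big]
=q_cm_c\,k\,r_{i+t}^{k-1}f_i'(r_t).
\]
Consequently,
\[
\frac{h(k)}k\le q_cm_c\sum_{t\ge1}\sum_{i\ge0}s^tf_i'(r_t)\,r_{i+t}^{k-1}.
\]
By dominated convergence it is enough to show that
$\sum_{t,i}s^tf_i'(r_t)<\infty$. For $p_cm_c<1$ this follows from
$f_i'(r_t)\le(p_cm_c)^i$. For $p_cm_c=1$ let $d_n:=f_n'(0)=\p_1(N_n=1)>0$. The chain
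rule gives $f_i'(r_t)=d_{i+t}/d_t$, and $d_nf(0)\le\p_1(T=n+1)$ gives
$\sum_nd_n\le1/f(0)$. Hence
\[
\sum_{t\ge1}\sum_{i\ge0}s^tf_i'(r_t)\le\frac1{f(0)}\sum_{t\ge1}\frac{s^t}{d_t}.
\]
The last series converges by the ratio test, because $d_{t+1}/d_t=f'(r_t)\to1$.
\end{proof}

Next we describe a convenient construction of the CBRW. Each particle of the LP
draws its children and their steps from fresh randomness. Each child of a particle
in $\lp{n}$ which steps to the left receives an independent \emph{copy} of the BRW
without cookies, started at its position $l(n)-1$; we say that this copy is
\emph{launched at time $n$}. The child and its descendants follow the copy, except
that a descendant which lands on a cookie joins the LP, and its progeny in the copy
is discarded. Every particle of the CBRW then belongs to the LP or to a copy. A
copy launched during an infinite run never reaches a cookie, so nothing is
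discarded from it.

\begin{lem}\label{series}
Fix a measurable property of copies, and let $w(x)$ be the probability that a copy
started at $x$ has this property. Then, a.s., infinitely many copies have the
property if and only if
\[
\sum_{n\ge0}|\lp{n}|\;w\big(l(n)-1\big)=\infty .
\]
\end{lem}

\begin{proof}
Let $\G_n$ be generated by all choices made by the LP at times $0,\dots,n-1$
together with the entire copies launched at these times. It determines the CBRW up
to time~$n$, and in particular the $n$-th term $a_n$ of the series. Let
$A_n\in\G_{n+1}$ be the event that a copy with the property is launched at time $n$.
Given $\G_n$, the particles of $\lp{n}$ launch such a copy independently, each with
a probability between $q_cw(l(n)-1)$ and $m_cw(l(n)-1)$. Thus
\[
1-e^{-q_ca_n}\le\p(A_n\mid\G_n)\le m_ca_n .
\]
By L\'evy's conditional Borel-Cantelli lemma \cite[Theorem~4.3.4]{Du}, the events
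$\limsup_n A_n$ and $\{\sum_n\p(A_n\mid\G_n)=\infty\}$ coincide a.s. As only finitely
many copies are launched at each time, the claim follows.
\end{proof}

Finally, we need a crude bound on the speed of $l(n)$. As in
\cite[Proposition~3.5(a)]{BKKMP} we follow a single line of descent, to which we
apply the martingale used for excited random walks in~\cite{Z}.

\begin{lem}\label{speed}
If $p_0>\frac12$, then $\liminf_{n\to\infty}l(n)/n\ge(2p_0-1)/3$ a.s.
\end{lem}

\begin{proof}
Let $S_n$ be the position at time $n$ of the line of first children of the initial
particle, and let $D_n$ be the number of cookies used by this line before time~$n$.
Then $S_n-(2p_0-1)n-2(p_c-p_0)D_n$ is a martingale with bounded increments, so it is
a.s.\ $o(n)$. Since $S_n\le l(n)$ and $D_n\le l(n)$, we get
$3l(n)\ge(2p_0-1)n-o(n)$.
\end{proof}

\section{Proofs of the main results}

\subsection*{Proof of Theorem~\ref{thm1}}

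Here $\fim\le\theta_*<1$. Both parts are decided by the random series
\[
\Sigma:=\sum_{n\ge0}|\lp{n}|\,\fim^{\,l(n)} .
\]
We first show that
\begin{equation}\label{crit}
\text{if $\Sigma<\infty$ a.s., then the CBRW is transient to the right.}
\end{equation}
Fix $y\in\Z$. By \eqref{hit}, a copy started at $x$ visits $(-\infty,y]$ with
probability at most $\fim^{x-y}$. If $\Sigma<\infty$, Lemma~\ref{series} shows that
only finitely many copies do so. Each of them has only finitely many particles in
$(-\infty,y]$, being transient to the right. The LP also has only finitely many
particles there, since it occupies each site at most once. This
proves~\eqref{crit}.

\medskip\noindent
\textbf{Proof of part (a).}
Given the past, each run is infinite with probability at least $\p_1(T=\infty)>0$.
So there are a.s.\ only finitely many runs, and the last one is infinite because
$l(n)\to\infty$ by Lemma~\ref{speed}. It follows that, a.s., $n-l(n)$ is eventually
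constant and $|\lp{n}|/(p_cm_c)^n$ has a limit in $(0,\infty)$.

If $p_cm_c\fim<1$, then $\Sigma<\infty$ a.s., and (ii) follows from \eqref{crit}. If
$p_cm_c\fim\ge1$, then $\Sigma=\infty$ a.s., and by Lemmas~\ref{lower}
and~\ref{series} infinitely many copies visit the origin. All but finitely many of
them are launched during the infinite run, so their visits are visits of the CBRW.
This proves~(i).\done

\medskip\noindent
\textbf{Proof of part (b).}
The following inequality is the main step. It makes no assumption on the direction
of the BRW without cookies, and we shall use it again for Theorem~\ref{thm3}.

\begin{prop}\label{drift}
Suppose that $p_cm_c\le1$. Let $\theta>0$ and $s\in(0,1)$ satisfy $z:=s\theta\le1$,
and let $\lambda\ge\max\{1,\psi(\theta)\}$. Define
\[
V_n:=s^{l(n)}\,\lambda^{-n}\sum_{\nu\in Z_n}\theta^{X_\nu},\qquad V_\infty:=0 .
\]
Then there is a constant $C<\infty$ such that, for all $j\ge0$,
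\begin{equation}\label{key}
\E[V_{\sigma_{j+1}}]\le\E[V_{\tau_j}]\le s\,\E[V_{\sigma_j}]+Cz^j .
\end{equation}
\end{prop}

\begin{proof}
From time $\tau_j$ until time $\sigma_{j+1}$ no cookie is used and $l(n)$ is
constant. By \eqref{super}, $V_n$ is a non-negative supermartingale during this
period. Optional stopping and Fatou's lemma give the first inequality.

For the second, we condition on $\F_{\sigma_j}$ and suppose that
$\sigma_j=n<\infty$, $l(n)=x$ and $|\lp{n}|=k$. Each particle of $\lp{n}$
contributes $a:=\lambda^{-n}z^x$ to $V_n$. Every earlier run has used at least one
cookie, so $x\ge j$ and $a\le z^j$.

We generate the run $(N_i,B_i)_{i\ge0}$ first. This determines $\tau_j=n+T$ and
$l(\tau_j)=x+T$. Then we let independent BRWs without cookies start from the
particles of $Z_n\setminus\lp{n}$ and, for each $i<T$, from the $B_i$ particles
which arrive at $x+i-1$ at time $n+i+1$. None of these walks can reach a cookie by
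time $n+T$. So this construction gives the CBRW up to time $n+T$, when the walks
make up the whole population. We apply \eqref{super} to each of them, with the run
held fixed, and use $\lambda\ge1$:
\[
\E[V_{\tau_j}\mid\F_{\sigma_j}]
\le\E_k\bigg[s^{x+T}\lambda^{-n}\Big(\sum_{\nu\in Z_n\setminus\lp{n}}\theta^{X_\nu}
+\sum_{i=0}^{T-1}B_i\,\theta^{x+i-1}\Big)\bigg].
\]
Since $T\ge1$ and $\theta^i\le s^{-i}$, the right-hand side is at most
\[
s\,(V_n-ka)+a\,\theta^{-1}h(k)=sV_n+a\big(\theta^{-1}h(k)-sk\big).
\]
By Lemma~\ref{gw} there is a constant $C\in(0,\infty)$ with
$\theta^{-1}h(k)-sk\le C$ for all~$k$. Taking expectations completes the proof.
\end{proof}

We return to part (b). Choose $\eps>0$ so small that $\theta_*e^{\eps}<1$ and
$2\eps<(2p_0-1)/3$. By \eqref{cosh}, Proposition~\ref{drift} applies with
\[
\theta=\theta_*e^{2\eps},\qquad s=e^{-\eps},\qquad z=\theta_*e^{\eps},\qquad
\lambda=e^{2\eps^2}.
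\]
As $V_0=1$, $s<1$ and $z<1$, inequality \eqref{key} gives
$\sum_j\E[V_{\sigma_j}]<\infty$. During a run, $l(n)$ increases by one in each step,
and $\E_k[N_i]\le k$. Splitting the following sum into runs, we therefore obtain
\[
\E\Big[\sum_{n\ge0}|\lp{n}|\,\lambda^{-n}z^{l(n)}\Big]
\le\sum_{j\ge0}\E[V_{\sigma_j}]\sum_{i\ge0}z^i<\infty .
\]
By Lemma~\ref{speed}, a.s.\ $l(n)\ge2\eps n$ for all large $n$, and for such $n$
\[
\lambda^{-n}z^{l(n)}=\theta_*^{\,l(n)}e^{\eps(l(n)-2\eps n)}\ge\fim^{\,l(n)} .
\]
Hence $\Sigma<\infty$ a.s., and \eqref{crit} finishes the proof.\done

\subsection*{Proof of Theorem~\ref{thm2}}

On the event that only finitely many cookies are eaten, all children of the last
non-empty generation of the LP step to the left, and nothing is discarded from
their copies. By Proposition~\ref{classical}, a.s.\ every copy visits the origin
infinitely often. It thus remains to consider the event that all cookies are eaten.

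Call a copy started at $x\ge0$ \emph{good} if it contains a line of descent which
leads from its root to the origin without visiting $x+2$, and let $w(x)$ be the
probability of this. When the root arrives at~$x$, the leftmost cookie is at $x+2$.
So such a line is never discarded, and each good copy brings a particle of the CBRW
to the origin. If all cookies are eaten, the series in Lemma~\ref{series} is at
least $\sum_{x\ge0}w(x)$, and it suffices to show that this sum diverges.

If $p_0=\frac12$, the gambler's ruin formula for the line of first children gives
$w(x)\ge2/(x+2)$, as for the excited random walk in~\cite{BW}. Otherwise
$4p_0q_0m_0^2>1$ by Proposition~\ref{classical}, and we use an embedded GWP in the
manner of \cite{BP,GM}. Consider the particles in generation $2k+1$ of a copy which
are one site to the left of the root, and none of whose ancestors is to the right of
the root. Counting only the paths whose last step is to the left, we see that their
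expected number is at least
\[
\frac1{k+1}\binom{2k}k\,(p_0q_0m_0^2)^k\,q_0m_0 .
\]
We fix $k$ so large that this exceeds~$1$. Repeating the selection from each
selected particle defines a supercritical GWP whose law does not depend on~$x$. If
it survives, the copy is good. Hence $\inf_{x\ge0}w(x)>0$.\done

\subsection*{Proof of Theorem~\ref{thm3}}

Here $\theta_*>1$, and $\psi(\theta_*)\le1$ by \eqref{cosh}.

\medskip\noindent
\textbf{Proof of part (a).}
By \eqref{hit}, a copy started at $-1$ avoids the origin with probability at least
$1-1/\theta_*>0$. So with positive probability all children of the initial particle
step to the left and the origin is never visited again. The first run is infinite
with positive probability as well. Since $p_0<\frac12$, a copy started at any
$x\ge0$ visits the origin a.s. If the first run is infinite, Lemma~\ref{series}
therefore shows that infinitely many copies visit the origin, and nothing is
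discarded from them.\done

\medskip\noindent
\textbf{Proof of part (b).}
We apply Proposition~\ref{drift} with $\theta=\theta_*$, $s=1/\theta_*$ and
$\lambda=z=1$. Then $V_n=\sum_{\nu\in Z_n}s^{l(n)-X_\nu}$, and \eqref{key} gives
\[
M:=\sup_{j\ge0}\E[V_{\tau_j}]<\infty .
\]
On $\{\sigma_j<\infty\}$ the time $\tau_j$ is a.s.\ finite, and at this time all
particles are strictly to the left of $l(\tau_j)$. They evolve as independent BRWs
without cookies until this site is reached. By \eqref{hit} and the inequality
$1-y\ge e^{-y/(1-s)}$ for $0\le y\le s$, on this event
\[
\p(\sigma_{j+1}=\infty\mid\F_{\tau_j})
\ge\prod_{\nu\in Z_{\tau_j}}\big(1-s^{l(\tau_j)-X_\nu}\big)
\ge e^{-V_{\tau_j}/(1-s)} .
\]
Let $K>0$. We distinguish between $V_{\tau_j}>K$ and $V_{\tau_j}\le K$, using
Markov's inequality in the first case and the last display in the second, and get
\[
\p(\sigma_j<\infty)\le\frac MK+e^{K/(1-s)}\,
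\p(\sigma_j<\infty,\ \sigma_{j+1}=\infty).
\]
The events on the right are disjoint for different $j$, so their probabilities tend
to~$0$. Letting $j\to\infty$ and then $K\to\infty$, we see that a.s.\ there are only
finitely many runs. Each run is finite, so the LP is eventually empty and only
finitely many copies are launched. All of them are transient to the left, and hence
so is the CBRW.\done

\section{Final remarks}

Assumption \eqref{assm} was used only in Lemma~\ref{lower} and for the growth of a
supercritical LP, and both enter only the proof of Theorem~\ref{thm1}(a). Thus
Theorem~\ref{thm1}(b), Theorem~\ref{thm2} and Theorem~\ref{thm3} hold, with the same
proofs, whenever $m_c$ and $m_0$ are finite.

In the proof of Theorem~\ref{thm1}(b), the factor $\lambda^{-n}$ and the speed bound
of Lemma~\ref{speed} are needed only in the boundary case $2m_0\sqrt{p_0q_0}=1$. If
$2m_0\sqrt{p_0q_0}<1$, then $\psi(\theta)\le1$ for some $\theta>\theta_*$, and one
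can simply take $\lambda=1$ and $z=\theta_*$.

\end{document}
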